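\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mS}{\mathbb{S}}

\begin{document}

\title{Montesinos links and the Kakimizu complex of genus one hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10; Secondary 57K30}
\keywords{Hyperbolic knot, Seifert torus, Kakimizu complex, Montesinos link.}

\begin{abstract}
The Kakimizu complex of a genus one hyperbolic knot in $\mS^3$ is known to have dimension $d\leq 4$. Valdez-S\'anchez proved that it is either a simplex or the union of two $d$-simplices along a $(d-1)$-face, and that the second alternative occurs exactly for $d=1,2,3$, each time for infinitely many knots. We give a short proof of this result. The main point is that in the critical cases a Dehn surgery turns the knot into the axis of a Montesinos link. Dimension four is then excluded by an Euler characteristic count and a knot determinant, and all the examples come from three pretzel links.
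\end{abstract}

\maketitle

\section{Introduction}

Consider a knot $K\subset\mS^3$ and its exterior $X_K=\mS^3\setminus\intr N(K)$. The vertices of the Kakimizu complex $MS(K)$ \cite{kakimizu} are the isotopy classes of minimal genus Seifert surfaces in $X_K$, and a set of vertices spans a simplex when it can be represented by disjoint surfaces. This complex is connected \cite{st} and in fact contractible \cite{ps}.

Suppose that $K$ is hyperbolic of genus one, so that the vertices are represented by once-punctured tori, called \emph{Seifert tori}. Y.~Tsutsumi \cite{tsutsumi} showed that $\dim MS(K)\leq 6$, and L.~G.~Valdez-S\'anchez \cite{v19} obtained the sharp bound $4$. M.~Sakuma and K.~J.~Shackleton \cite{ss} showed that the diameter of $MS(K)$ is at most $2$ and found an example of diameter $2$. The full description of the complex is the following theorem of Valdez-S\'anchez \cite{v25}.

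\begin{thm}\label{main}
Let $K\subset\mS^3$ be a hyperbolic knot of genus one and put $d=\dim MS(K)$.
\begin{enumerate}
\item $0\leq d\leq 4$.
\item $MS(K)$ is a single $d$-simplex or the union of two $d$-simplices with a common $(d-1)$-face. If $d=0$ or $d=4$ it is a single simplex.
\item For each $d\in\{1,2,3\}$, infinitely many such knots have $MS(K)$ equal to the union of two $d$-simplices.
\end{enumerate}
\end{thm}

Part (1) is the earlier bound of \cite{v19}. It is quoted in \cite{v25}, and we also quote it without a new proof. This paper gives a simpler proof of parts (2) and (3), which are the content of \cite{v25}. The proof of these two parts uses no result of \cite{v19} or \cite{v25}, not even part (1).

As in \cite{v25}, we cut $X_K$ along a maximal collection $\mT$ of disjoint nonparallel Seifert tori and show that every other Seifert torus arises from an \emph{exchange region}. Three difficulties then remain: to bound the size of such a region, to show that there is none when $\mT$ has five components, and to construct examples. In \cite{v25} these are resolved with a classification of curves on genus two handlebodies, results on annuli in handlebody-knot exteriors, the Gordon--Luecke classification of nonintegral toroidal surgeries, and explicit Heegaard diagrams.

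We replace these tools by one observation. In each of the three situations, removing one or two solid tori from $X_K$ leaves a cycle of rational tangle exteriors, so that $K$ is the axis of a Montesinos link on which a nonintegral surgery gives $\mS^3$. The first difficulty then reduces to the nontriviality of a Montesinos knot with three tangles. For the second, an Euler characteristic count shows that two of the tangles have denominator $4$, and a Fox coloring gives a contradiction. The examples come from the pretzel links $P(3,-2)$, $P(3,-4)$ and $P(3,4,-2)$.

Simple regions, induced tori, annular regions of index one and exchanges are notions from \cite{v19,v25}, and so is the idea of applying the cyclic surgery theorem to the core of an exchange region. Most statements in Sections~\ref{prelim}, \ref{spanning}, \ref{exch} and~\ref{maxcoll} have counterparts in those papers, which in turn build on \cite{tsutsumi,ss}; we give direct proofs of the forms we need. The count in Section~\ref{count} is in the style of the angle arguments of M.~Lackenby \cite{lackenby} and Y.-Q.~Wu \cite{wu}. For recent applications of Theorem~\ref{main}, and for knots with several Seifert tori built from double branched covers, see \cite{egmr}.

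Section~\ref{prelim} lists the results we quote and studies the regions between Seifert tori. Section~\ref{annular} treats spanning annuli and rational tangles, and Section~\ref{exch} treats exchange regions. The case of five tori occupies Section~\ref{five}. Parts (1) and (2) of Theorem~\ref{main} are deduced in Section~\ref{maxcoll}, and part (3) in Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

We use \cite{jaco} for basic 3-manifold topology and \cite{bz} for the classical facts on two-bridge links, Montesinos links and dihedral representations. The result of cutting a manifold $M$ along a surface $F$ is written $M|F$. Until Section~\ref{examples}, $K$ is a genus one hyperbolic knot with longitude $J$. Thus $X_K$ is irreducible, its incompressible tori and annuli are boundary parallel, and nontrivial elements of $\pi_1(X_K)$ have abelian centralizers. Seifert tori are incompressible.

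\subsection{Quoted results}
\begin{enumerate}
\item[(Q1)] \cite[\S3 and Corollary 5.5]{wald} Disjoint isotopic Seifert tori cobound a product $T\times I$. In such a product every Seifert torus is isotopic to a level, and every incompressible annulus from $T\times\{0\}$ to $T\times\{1\}$ is isotopic to a vertical one.

\item[(Q2)] \cite[Proposition 4.8]{sakuma} Suppose that two Seifert tori meet transversely in a nonempty set of nontrivial circles and can be isotoped apart. Then a connected subsurface of one is parallel to a subsurface of the other, through a product whose interior misses both tori.

\item[(Q3)] \cite[Theorem 3.1]{fenley} A nonseparating circle in a Seifert torus is not homotopic into $\partial X_K$.

\item[(Q4)] \cite[Corollary 1]{cgls}, \cite{moser} Suppose that $a/p$ surgery on a knot in $\mS^3$, with $\gcd(a,p)=1$ and $p\geq2$, has cyclic fundamental group. Then the knot is trivial, or it is a $(u,\pm v)$ torus knot with $u,v\geq2$ and $|a|=puv\pm1$.

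\item[(Q5)] \cite{thurston} A link exterior which is irreducible, atoroidal and not Seifert fibered is hyperbolic. Dehn fillings on some of its boundary tori are hyperbolic once finitely many slopes on each are excluded, and as the slopes go to infinity the cores become arbitrarily short geodesics.
\end{enumerate}

\subsection{Regions and powers}
Orient the meridian of $K$, so that each Seifert torus has a lower and an upper side. Every statement below remains true when ``lower'' and ``upper'' are interchanged.

A \emph{region} is a component $R$ of $X_K$ cut along one or more disjoint Seifert tori. It is irreducible and $\pi_1$-injective in $X_K$. Its boundary has genus two and consists of a lower torus, an upper torus, and an annulus of $\partial X_K$ with core $J$. We write $RR'$ for the union of $R$ with a region $R'$ immediately above it. A region is \emph{trivial} if it is a product, \emph{minimal} if no Seifert torus splits it into two nontrivial regions, and \emph{compressible} if its boundary compresses in it. By (Q1), a region containing a nontrivial region is nontrivial. A \emph{spanning annulus} of $R$ is an annulus joining a nonseparating circle in the lower torus to one in the upper torus.

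A \emph{simplicial collection} is a union $\mT=T_1\sqcup\dots\sqcup T_N$ of disjoint nonisotopic Seifert tori, indexed modulo $N=|\mT|$ in upward order. The region from $T_i$ to $T_{i+1}$ is denoted $R_i$. We call $\mT$ \emph{maximal} if it cannot be enlarged, that is, if every $R_i$ is minimal. Maximal collections exist by Haken finiteness.

Let $\omega$ be a nonseparating circle in a Seifert torus $T$. A lift of $T$ cuts the infinite cyclic cover of $X_K$ into a lower and an upper half. We call $\omega$ a \emph{lower power} or an \emph{upper power} if it is a proper power in the fundamental group of the corresponding half. If the lower circle of a spanning annulus is a lower power, then so is its upper circle.

\begin{lem}\label{basic}
\begin{enumerate}
\item A closed torus in a region $R$ which contains a circle homotopically nontrivial in $X_K$ bounds a solid torus in $R$.
\item If two disjoint Seifert tori split $X_K$ into two regions, then one of the regions is compressible.
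\item No circle is both a lower and an upper power.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Pushed into the interior of $R$, the torus misses a Seifert torus. So it is not boundary parallel, and it compresses in $X_K$. As it does not lie in a ball, it bounds a solid torus, which must lie in $R$.

(2) Extended to $K$, the two tori form a closed genus two surface in $\mS^3$, which must compress.

(3) The group of the cover is an amalgam $G_-*_{\pi_1(T)}G_+\subset\pi_1(X_K)$. Suppose that $\omega$ is a proper power of both $c_-\in G_-$ and $c_+\in G_+$. Neither root lies in $\pi_1(T)$, because $\omega$ is primitive in $H_1(T)$. Hence $c_-$ and $c_+$ do not commute, although both centralize $\omega$. This is impossible.
\end{proof}

\subsection{Simple regions}
A region is \emph{simple} if it has the form $(P\times I)\cup V$, where $P$ is a pair of pants, one annulus of $\partial P\times I$ lies in $\partial X_K$, and the other two are glued to a solid torus $V$, around which they run $p\geq 2$ times. The cores of the annuli in which $V$ meets the lower and upper tori are its \emph{power circles}. They are proper powers in the region and cobound a spanning annulus. In particular a simple region is nontrivial.

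A \emph{companion} of a nonseparating circle $\omega\subset T$ is a solid torus $V\subset X_K$ such that $V\cap T$ is an annulus in $\partial V$ with core $\omega$, running at least twice around $V$. A neighborhood of $T\cup V$ on the side of $V$ is a simple region, and every simple region arises in this way from each of its two tori. The other torus of this neighborhood is said to be \emph{induced} by $V$ along $T$.

A \emph{bigon} in a region $R$ is a compression disk for $\partial R$ whose boundary crosses $J$ twice. Its boundary meets each torus of $R$ in an essential arc, since the tori are incompressible. Recall that an essential arc in a once-punctured torus misses exactly one nonseparating circle, up to isotopy.

\begin{lem}\label{simple}
\begin{enumerate}
\item A nontrivial region with a bigon $D$ is simple, with power circles disjoint from $D$.
\item Simple regions are minimal.
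\item Two companions of the same circle, on the same side of $T$, induce isotopic tori.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A neighborhood of $D\cup(R\cap\partial X_K)$ is a product $P\times I$. The rest of $R$ is a solid torus by Lemma~\ref{basic}(1). The gluing annuli run $p\geq1$ times around it, and $p=1$ would make $R$ trivial.

(2) A simple region has a vertical bigon in $P\times I$. Once circles of intersection are removed, any Seifert torus in the region cuts this bigon into two bigons with a common arc. If both sides were nontrivial, then by (1) the circle missing that arc would be both a lower and an upper power.

(3) Arrange that the companions $V,V'$ satisfy $V\cap T\subset\intr(V'\cap T)$ and that their frontier annuli meet only in core circles. A neighborhood of $V\cup V'$ in $X_K|T$ is bounded by tori, and the one that meets $T$ bounds a solid torus $U\supset V\cup V'$. The frontier of $V$ cuts $U$ into two solid tori and is longitudinal in one of them, since $\pi_1(U)$ is cyclic. It is not longitudinal in $V$, so it is parallel to the frontier of $U$. The same holds for $V'$.
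\end{proof}

\subsection{Compressible regions}

\begin{lem}\label{compress}
\begin{enumerate}
\item Let $R=R_1\cdots R_k$ with $k\geq2$ and $R_1,R_k$ nontrivial. Let $\Gamma$ consist of at most one nonseparating circle in each torus of $R$. If $\partial R\setminus\Gamma$ compresses in $R$, then one of $R_1,R_k$ is simple, and any circle of $\Gamma$ in this simple region is a power circle of it.

\item Let a region $R$ meet a simple region $R'$ in a torus $T$, and let $\gamma\subset T$ be the power circle of $R'$. Let $\Gamma$ be empty or a nonseparating circle in the other torus of $R$. If $\partial(R\cup R')\setminus\Gamma$ compresses in $R\cup R'$, then $\partial R\setminus(\Gamma\cup\gamma)$ compresses in $R$.

\item If $R_1,R_2,R_3$ are nontrivial and $R_1R_2R_3$ is compressible, then $R_1$ and $R_3$ are simple, and the complement of their power circles in $\partial R_2$ compresses in $R_2$.
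\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a compression disk $D$ for $\partial R\setminus\Gamma$ crossing $J$ as few times as possible. It does cross $J$, and its boundary arcs in the two tori are essential. Remove the circles in which $D$ meets the intermediate tori. An outermost arc of intersection cuts from $D$ a bigon of $R_1$ or $R_k$ that misses $\Gamma$. Now apply Lemma~\ref{simple}(1).

(2) We have $R\cup R'\cong R\cup_B V$, where $V$ is a companion of $\gamma$ and $B=V\cap T$. Choose the compression disk $D$ to meet $B$ minimally, so that $D\cap B$ consists of spanning arcs of $B$. If there are none, then $D\subset R$ and we are done. Otherwise an outermost subdisk of $D$ crosses $\gamma$ once. It cannot lie in $V$, so it lies in $R$. Two copies of it, banded along $\gamma$, give the required disk.

(3) By (1) and symmetry we may assume that $R_1$ is simple. Its upper power circle $\gamma$ is a lower power, so it is not a proper power in $R_2$. By (2), $\partial(R_2R_3)\setminus\gamma$ compresses. So $R_3$ is simple by (1), and a second application of (2) finishes the proof.
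\end{proof}

\section{Annular regions}\label{annular}

\subsection{Spanning annuli}\label{spanning}

\begin{lem}\label{slope}
Any two spanning annuli of a nontrivial region have isotopic boundaries. In particular, the power circles of a simple region are unique up to isotopy.
\end{lem}

\begin{proof}
Suppose that $A,A'\subset R$ are spanning annuli whose boundaries intersect when in minimal position. On each torus of $R$ all intersection points have the same sign, so every arc of $A\cap A'$ joins the two tori. Circles of $A\cap A'$ are then trivial and can be removed. Hence $N(A\cup A')$ is a product $F\times I$, and the complement of $F$ in either torus consists of disks and a boundary collar. The frontier annuli over the disks cut off balls. The remaining frontier annulus is parallel to $R\cap\partial X_K$, because $X_K$ has no essential annulus. So $R$ is trivial.
\end{proof}

A nontrivial region has \emph{index one} if it has a spanning annulus whose core is not a proper power in the region. By Lemmas~\ref{slope} and~\ref{simple}(1), such a region is not simple and has no bigon.

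\begin{lem}\label{indexone}
Let $R$ be a region of index one with spanning annulus $A$.
\begin{enumerate}
\item If $R$ is compressible, then it has a compression disk disjoint from $A$.
\item If the upper circle of $A$ is a lower power and $R'$ is nontrivial, then $RR'$ is not compressible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put the boundary of a compression disk $D$ in minimal position with $J\cup\partial A$, and remove the circles of $D\cap A$. If $D$ still meets $A$, take an outermost subdisk $D_0$, bounded by arcs $\alpha\subset A$ and $\beta\subset\partial D$. If $\alpha$ spans $A$, boundary compress $A$ along $D_0$. This gives a disk whose boundary is a band sum of the two circles of $\partial A$, hence is essential. If $\alpha$ does not span $A$, join $D_0$ to the disk that $\alpha$ cuts from $A$. This gives a disk whose boundary is essential by minimal position. In both cases the new disk can be pushed off $A$.

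(2) Suppose that $RR'$ is compressible. By Lemma~\ref{compress}(1),(2), the region $R'$ is simple and $R$ has a compression disk $D$ missing the lower power circle $\gamma$ of $R'$. Since $\gamma$ is an upper power, it is not isotopic to the upper circle of $A$. So, in minimal position, every arc of $\partial D\setminus J$ in the upper torus meets $\partial A$. Apply the construction of (1) to $D$. The arc $\beta$ contains no whole arc of $\partial D\setminus J$ in the upper torus. It therefore crosses $J$ at most twice, and exactly once if $\alpha$ spans $A$. In both cases the new disk crosses $J$ at most twice, so it is a bigon of $R$, a contradiction.
\end{proof}

\subsection{Rational tangles}\label{tangles}
By a \emph{tangle} we mean a manifold $W$ with two marked circles $\omega,\omega'\subset\partial W$, of one of the following kinds:
\begin{enumerate}
\item[(i)] $W$ is a region, marked by a lower power in its lower torus and an upper power in its upper torus;
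\item[(ii)] $W=R|A$, where $R$ has index one and spanning annulus $A$, marked by the cores of the two copies of $A$.
\end{enumerate}
In both cases $J\cup\omega\cup\omega'$ cuts $\partial W$ into two pairs of pants. The marked circles are not proper powers in $W$ and do not cobound an annulus in $W$. In case (i) both claims follow from Lemma~\ref{basic}(3). In case (ii) the first holds by definition. For the second, such an annulus would close up to a surface in $\intr R$ meeting a spanning arc of $A$ once. As $\partial R$ is connected, this closed surface would not separate $\mS^3$.

Let $\wh W$ be the result of attaching 2-handles to $W$ along $\omega$ and $\omega'$. We call $W$ \emph{rational} if $\partial W\setminus(\omega\cup\omega')$ compresses in $W$.

\begin{lem}\label{rational}
Let $W$ be a tangle.
\begin{enumerate}
\item If the complement of one marked circle in $\partial W$ compresses in $W$, then $\pi_1(\wh W)$ is cyclic.
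\item If $W$ is rational, then $\wh W$ is a ball, and the cocores of the 2-handles form a rational tangle in it in the usual sense.
\end{enumerate}
\end{lem}

\begin{proof}
A separating compression disk cuts $W$ into two $\pi_1$-injective pieces with torus boundary. Neither is a nontrivial knot exterior, by Lemma~\ref{basic}(1), so both are solid tori. A marked circle which misses the disk is a longitude of one of them, since it is neither trivial nor a proper power.

In (1) we may take the disk to be separating: otherwise, band two copies of it along a circle which crosses it once and misses the given marked circle. That marked circle then belongs to a basis of the rank two free group $\pi_1(W)$, and (1) follows. In (2) the disk is necessarily separating, for otherwise compression would produce an annulus from $\omega$ to $\omega'$. So $W$ is a boundary connected sum of two solid tori with longitudes $\omega$ and $\omega'$.
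\end{proof}

Draw a rational tangle $W$ so that $J$ separates its two left endpoints from its two right endpoints, and let $n(W)\geq0$ be the denominator of its fraction. The unique compressing circle of $\partial W\setminus(\omega\cup\omega')$ meets $J$ minimally in $2n(W)$ points. The number $n(W)$ is even in case (i) and odd in case (ii). It is not $0$, since $J$ is essential, and it is not $1$, since a region of index one has no bigon. Thus $n(W)\geq2$. If $n(W)$ is $2$ or $4$, the fraction is $\pm1/n(W)$ modulo integers, so up to horizontal twists the tangle is a column of $n(W)$ half twists. The exterior of a column of two half twists, a clasp, is a trivial region.

Suppose now that removing some solid tori from $X_K$ leaves a cycle of rational tangles glued along their pants. Refill these solid tori so that the marked circles bound meridian disks. Each tangle becomes a ball, and these balls form a solid torus with meridian $J$. Its union with $N(K)$ is a 3-sphere, in which the cores of the new solid tori form a \emph{Montesinos link with axis $K$} made of the given tangles.

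\section{Exchange regions in $X_K$}\label{exch}

\subsection{Chains and exchanges}\label{chains}
Let $\mT$ be a simplicial collection. A \emph{chain} is a sequence $R_i,R_{i+1},\dots,R_j$ of nontrivial regions of $\mT$, at least one of them simple, which have spanning annuli whose boundary circles match on $T_{i+1},\dots,T_j$. By Lemma~\ref{slope}, the circles above a simple term are lower powers and those below it are upper powers. So by Lemma~\ref{basic}(3), \emph{exactly one term of a chain is simple and the others have index one}. The terms are distinct regions. Otherwise the annuli would match on every torus of $\mT$, and the chain could be continued until its simple term repeats.

An \emph{exchange region} is a chain of length two, say $R_1R_2$. Suppose that $R_1$ is simple, and let $A$ be the spanning annulus of $R_2$. Let $G$ be the tangle $R_2|A$ and let $V$ be the union of $N(A)$ with the solid torus of $R_1$. After absorbing the product part of $R_1$ into $G$ we have
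\begin{equation}\label{form}
R_1R_2=G\cup V,\qquad T_1=P_1\cup B_1,\qquad T_3=P_3\cup B_3 .
\end{equation}
Here $G\cap V$ consists of two annuli which run $p\geq2$ times around the solid torus $V$, the $P_i$ are the pants of $G$, and the $B_i$ are annuli in $\partial V$. The torus $T_2$ is induced by $V$ along $T_1$.

The description \eqref{form} is symmetric in $T_1$ and $T_3$. Let $T_2'$ be the torus induced by $V$ along $T_3$. The region above $T_2'$ is simple. The region below it becomes $G$ when cut along a spanning annulus, so it is nontrivial by (Q1). Thus replacing $T_2$ by $T_2'$ gives a simplicial collection with the same exchange region, in which the simple term has moved to the other end. We call this operation an \emph{exchange} and $T_2'$ the \emph{exchange torus}. It is well defined up to isotopy by Lemmas~\ref{slope} and~\ref{simple}(3).

\begin{lem}\label{apart}
The torus $T_2'$ cannot be isotoped off $T_2$. In particular it is not isotopic to a component of $\mT$.
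\end{lem}

\begin{proof}
Shrink the two annuli $G\cap V$ to circles. Then $T_2$ and $T_2'$ are isotopic to $P_1\cup B_3$ and $P_3\cup B_1$, which cross along these two circles. They cut $X_K$ into three parts. The part $V$ is not a parallelism between $B_1$ and $B_3$, as $p\geq2$. The part $G$ is not a parallelism between $P_1$ and $P_3$, as $R_2$ is nontrivial. The third part has all of $P_1,P_3,B_1,B_3$ in its frontier, so it is not a parallelism between the two tori either. Now apply (Q2).
\end{proof}

\subsection{The length of a chain}

\begin{prop}\label{three}
Every chain has length at most two.
\end{prop}

\begin{proof}
Otherwise there is a chain $R_1R_2R_3$. Let $H$ be the complementary region, taken to be a thin product if $|\mT|=3$. As in \eqref{form} we can write $R_1R_2R_3=G_1\cup G_2\cup V$, where $V$ is a solid torus and $G_1,G_2$ are the tangles of the lower and the upper term of index one. Exchanges move the simple term to either end without changing these pieces. The cores of the annuli $H\cap V$ make $H$ a tangle. Put $Y=\mS^3\setminus\intr V$. The marked circles have a nonintegral slope $r$ in $\partial Y$.

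Take $R_1$ to be simple. By Lemma~\ref{indexone}(2) the region $R_3(HR_1)$ is not compressible. So $R_2$ is compressible by Lemma~\ref{basic}(2), and $G_1$ is rational by Lemma~\ref{indexone}(1). Moving the simple term to the top shows in the same way that $G_2$ is rational.

Take $R_1$ to be simple again. The region $R_2R_3$ is not compressible by Lemma~\ref{indexone}(2), so $HR_1$ is compressible. Lemmas~\ref{compress}(2) and~\ref{rational}(1) show that $\pi_1(\wh H)$ is cyclic. The Dehn filling $Y(r)$ is the union of $\wh H$ and the ball $\wh G_1\cup\wh G_2\cup N(K)$, so its group is cyclic too. By (Q4), $Y$ is a solid torus or a torus knot exterior.

In such a manifold a connected orientable incompressible surface with boundary is a disk, an annulus or a Seifert surface. Hence the four-punctured sphere $\partial H\setminus V$ compresses in $Y$. It does not compress on the side of $G_1\cup G_2$, because $R_2R_3$ is not compressible. So $H$ is rational as well.

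By Section~\ref{tangles}, $Y(r)=\mS^3$ and $Y$ is the exterior of a Montesinos knot with three tangles of denominators at least $2$. This knot is nontrivial, because its double branched cover is Seifert fibered with three exceptional fibers. So $Y$ is not a solid torus, and $Y(r)=\mS^3$ contradicts the formula in (Q4).
\end{proof}

\subsection{Intersections of Seifert tori}

\begin{lem}\label{other}
Let $\mT$ be maximal. A Seifert torus $S$ which is not isotopic to a component of $\mT$ is isotopic to the exchange torus of an exchange region of $\mT$.
\end{lem}

\begin{proof}
Isotope $\mT$ so that $\partial\mT\cap\partial S=\emptyset$ and $S\cap\mT$ has as few circles as possible. There is at least one circle, by maximality, and none bounds a disk in either surface. By (Q3), a circle which is boundary parallel in one surface is boundary parallel in the other. Such a circle, chosen outermost in $S$, cuts from the two surfaces annuli whose union is parallel into $\partial X_K$. Pushing $\mT$ across this parallelism would reduce $S\cap\mT$. So all the circles are nonseparating in both surfaces, and they cut $S$ into a cyclic sequence of pieces: one pair of pants $P$ and some annuli.

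Say that a piece \emph{turns} if it meets $\mT$ twice from above or twice from below. A loop in $S$ has linking number zero with $K$, so at least two pieces turn. An annulus which does not turn is a spanning annulus. An annulus which turns cobounds a solid torus with an annulus of $\mT$. This solid torus is a companion, since $S\cap\mT$ cannot be reduced. The region containing it is minimal, hence simple, and the boundary of the annulus consists of power circles.

Two turning annuli separated only by spanning annuli would give a chain with two simple terms. It follows that the turning pieces are $P$ and a single annulus $A$. We may assume that $P\subset R_1$ with its two circles in $T_2$. From there $S$ rises through spanning annuli until it turns in a simple region $R_j$, $j\geq2$.

Let $B\subset T_2$ be the annulus between the two circles of $P$. The frontier of $N(T_2\cup P)$ in $R_1$ includes a Seifert torus $T'$ parallel to $P\cup B$, which meets $S$ in fewer circles than $T_2$ does. So the region from $T'$ to $T_2$ is nontrivial, and the region from $T_1$ to $T'$ is trivial because $R_1$ is minimal. Consequently the core of $B$ is the upper circle of a spanning annulus of $R_1$. Thus $R_1,\dots,R_j$ is a chain, and $j=2$ by Proposition~\ref{three}.

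Now $S=P\cup A$ is induced along $P\cup B$ by the companion between $A$ and $B$. The isotopy from $P\cup B$ to $T_1$ carries the core of $B$ to the lower circle of the spanning annulus of $R_1$. By Lemma~\ref{simple}(3), $S$ is isotopic to the exchange torus of $R_1R_2$.
\end{proof}

\section{No exchange regions for $|\mT|\geq5$}\label{five}

\subsection{The Montesinos link}

\begin{prop}\label{nofive}
A simplicial collection with an exchange region has at most four components.
\end{prop}

The proof takes up this section. Suppose that the proposition fails. After discarding tori and making an exchange, we may assume that $|\mT|=5$ and that $R_1R_2=G\cup V$ is an exchange region as in \eqref{form}, with $R_1$ simple.

By Lemma~\ref{indexone}(2) the region $R_2R_3$ is not compressible, so $R_4R_5R_1$ is. By Lemma~\ref{compress}(3), $R_4$ is simple and $R_5$ is a rational tangle, marked by the power circles of its two neighbors. After an exchange, the symmetric argument shows that $R_3$ is a rational tangle, marked by the core of $B_3$ and the power circle of $R_4$. The region $(R_3R_4)R_5R_1$ is not compressible, for otherwise $R_3R_4$ would be simple by Lemma~\ref{compress}(3), although it is not minimal. So $R_2$ is compressible, and $G$ is rational by Lemma~\ref{indexone}(1). Since $R_3$ and $R_5$ are nontrivial,
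\[
n(G)\geq3\ \text{ is odd},\qquad n(R_3),\,n(R_5)\geq4\ \text{ are even}.
\]

Let $V'$ be the solid torus of $R_4$, around which the power circles run $p'\geq2$ times. By Section~\ref{tangles}, $\mS^3\setminus\intr(V\cup V')$ is the exterior of a Montesinos link $L\sqcup L'$ with tangles $G,R_3,R_5$. The original 3-sphere is recovered by surgeries $b/p$ on $L$ and $a/p'$ on $L'$, for some integers $a,b$, with filling solid tori $V$ and $V'$.

The knot $L'$ consists of one string from each of the adjacent rational tangles $R_3$ and $R_5$, so it is trivial. Put $Y=\mS^3\setminus\intr V$ and let $r\subset\partial Y$ be the slope of the marked circles. Then $Y(r)$ is $a/p'$ surgery on $L'$, whose group is $\mZ/a$. Hence $r=\pm a/p$, and (Q4) gives:
\begin{equation}\label{cyclic}
\text{the core of $V$ is trivial, or it is a $(u,\pm v)$ torus knot and } |a|=puv\pm1.
\end{equation}

\subsection{An Euler characteristic count}\label{count}

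\begin{lem}\label{four}
$n(R_3)=n(R_5)=4$.
\end{lem}

\begin{proof}
By \eqref{cyclic}, $Y$ contains an essential disk or annulus $Q$. Its boundary slope is integral, and so differs from $r$. Isotope $Q$ to meet $N(K)\cup V'$ in as few meridian disks as possible, say $m$ in $N(K)$ and $m'$ in $V'$. The rest $Q_0$ of $Q$ is incompressible in the irreducible link exterior $X_0=X_K\setminus\intr(V\cup V')$. It is not a boundary parallel annulus, so it is also boundary incompressible. The same is true of the three pants which cut $X_0$ into $G,R_3,R_5$. We may therefore assume that $\partial Q_0$ meets their boundaries minimally, and that $Q_0$ meets them in arcs and circles essential in both surfaces.

The pants cut $Q_0$ into \emph{faces}. For a face $f$ let $k,j,j'$ be the numbers of arcs of $\partial f$ in $\partial N(K)$, $\partial V$, $\partial V'$ respectively. The sum of $k$ over the faces in any one tangle is $m$, and the sum of $j'$ over all faces is $2p'm'$. Thus
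\[
2\chi(Q)=\sum_f\big(2\chi(f)-k-j-j'\big)+2m+2m'
\leq\sum_f\Big(2\chi(f)-j-\frac{j'}2\Big)-m .
\]
Suppose that $n(R_3)\geq6$; the case of $R_5$ is symmetric. Give the faces in $G,R_3,R_5$ the weights $\ve=\frac13,\frac14,\frac38$ respectively. These add up to $\frac{23}{24}$, so
\begin{equation}\label{euler}
2\chi(Q)\leq\sum_f\Big(2\chi(f)-j-\frac{j'}2-\ve k\Big)-\frac m{24}.
\end{equation}

We claim that no term of this sum is positive. Only a disk face $f$ needs attention. Let $W$ be the tangle containing it. The circle $\partial f$ is made of essential arcs in the pants and annuli of $\partial W$, so it is essential in $\partial W$. Moreover:
\begin{enumerate}
\item[(a)] If $j+j'=0$, then $k\geq2n(W)$. If $j+j'=1$, then $k\geq n(W)$, as one sees by banding two copies of $f$ along the marked circle that $f$ crosses.
\item[(b)] If $W$ is $R_3$ or $R_5$, then $k$ is even and positive. If in addition $k=2$, then $j,j'\geq1$. Indeed, by Lemma~\ref{simple}(1) a marked circle missed by a bigon would be a proper power in $W$.
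\end{enumerate}
We must show that $j+j'/2+\ve k\geq2$. In $G$ this follows from (a), because $j'=0$ and $\ve n(G)\geq1$. In $R_3$ and $R_5$ we have $\ve n(W)\geq\frac32$ and $\ve\geq\frac14$. There the inequality follows from (a) if $j+j'\leq1$ and from (b) if $k=2$, and it is immediate in the remaining case $j+j'\geq2$, $k\geq4$. This proves the claim.

Since $\chi(Q)\geq0$, it follows that $m=0$ and that every term in \eqref{euler} vanishes. By (b) there is then no disk face in $R_3$. But $\partial Q$ crosses the slope $r$, so some face in $R_3$ has $j\geq1$. Its term is negative, a contradiction.
\end{proof}

\subsection{The determinant of the core of $V$}
By Lemma~\ref{four}, after flypes that move all horizontal twists into $G$, the link $L\sqcup L'$ has a diagram in which $R_3$ and $R_5$ are columns of four crossings between $L$ and $L'$, and $L'$ has no other crossings. Erasing $L'$ leaves the two-bridge knot $L$, whose determinant is $n=n(G)$. The linking number $\ell$ of $L$ and $L'$ is $0$ or $\pm4$. Since the surgery gives $\mS^3$,
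\begin{equation}\label{homology}
ab-pp'\ell^2=\pm1 .
\end{equation}
In particular $a$ is odd.

\begin{lem}\label{det}
There is $e\in\{0,\pm4\}$ such that, with $q=a+ep'$, the determinant of the core of $V$ is divisible by $nq$.
\end{lem}

\begin{proof}
For an odd integer $q$ let $C=\mZ/n\oplus\mZ/q$, and let $t$ generate the second summand. Let $D(C)$ be the group of translations $x\mapsto x+c$ and reflections $x\mapsto c-x$ of $C$. Choose a Fox coloring of $L$ by $\mZ/n$ whose color differences generate $\mZ/n$. Outside the two columns, send the Wirtinger generator of an arc of $L$ of color $c$ to the reflection $x\mapsto c-x$, and send those of $L'$ to the translation by $t$.

This assignment extends across each column. When $L'$ passes under $L$, its translation changes sign. This happens twice, so $L'$ leaves the column with the label it had on entering. When $L$ passes under $L'$, its color changes by $\pm2t$. This also happens twice, at crossings of the same sign where $L'$ carries opposite translations, so the two changes cancel. We obtain a homomorphism from the group of $L\sqcup L'$ onto $D(C)$.

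In each column the longitude of $L'$ passes under two arcs whose colors differ by $\pm2t$, and the product of their reflections is the translation by $\pm2t$. So this longitude maps to the translation by $et$, where $e\in\{0,\pm4\}$ depends only on the diagram. The slope $a/p'$ maps to the translation by $(a+ep')t$. Choosing $q=a+ep'$, we get a homomorphism from $\pi_1(Y)$ onto $D(C)$. Therefore $C$ is a quotient of the first homology of the double cover of $\mS^3$ branched over the core of $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nofive}]
By Lemma~\ref{det} the core of $V$ is nontrivial, so by \eqref{cyclic} it is a $(u,\pm v)$ torus knot. The determinant of such a knot is $1$, $u$ or $v$. Hence $uv\geq2n|q|\geq6|q|$, and
\[
|a|\geq 6p|q|-1 .
\]
On the other hand, if $e=0$ then $|a|=|q|$, and if $\ell=0$ then $|a|=1$ by \eqref{homology}. In the remaining case \eqref{homology} gives $4pq\equiv\pm16pp'\equiv\pm1\pmod a$. So in all cases
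\[
|a|\leq4p|q|+1 .
\]
Together these give $p|q|\leq1$, which is impossible because $p\geq2$ and $q$ is odd.
\end{proof}

\section{Maximal simplicial collections}\label{maxcoll}

\subsection{The structure of $MS(K)$}

\begin{lem}\label{one}
A simplicial collection has at most one exchange region.
\end{lem}

\begin{proof}
Two exchange regions with a common term would form a chain of length three by Lemma~\ref{slope}, contrary to Proposition~\ref{three}. If they have no common term, make exchanges so that in each of them the simple term is the lower one. Their middle tori then split $X_K$ into two regions. Each begins with the index one term of one exchange region and continues with a region containing the simple term of the other. Neither is compressible, by Lemma~\ref{indexone}(2). This contradicts Lemma~\ref{basic}(2).
\end{proof}

\begin{prop}\label{structure}
Let $\mT$ be a maximal simplicial collection with $N$ components. If $\mT$ has no exchange region, then $MS(K)$ is a single $(N-1)$-simplex. Otherwise $2\leq N\leq4$, and $MS(K)$ is the union of two $(N-1)$-simplices with a common $(N-2)$-face.
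\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{other}. Suppose that $R_1R_2$ is an exchange region. Then $N\geq2$, and $N\leq4$ by Proposition~\ref{nofive}. By Lemmas~\ref{other} and~\ref{one}, the vertices of $MS(K)$ are represented by $T_1,\dots,T_N$ and $T_2'$. Both $\mT$ and $(\mT\setminus T_2)\sqcup T_2'$ span simplices. By Lemma~\ref{apart} these simplices are distinct, and no simplex contains both $T_2$ and $T_2'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
Part (1) is \cite[Theorem 1]{v19}, which states that the exterior of a hyperbolic knot in $\mS^3$ contains at most five disjoint nonparallel Seifert tori. Part (2) follows from Proposition~\ref{structure}.
\end{proof}

\section{Examples of hyperbolic knots in $\mS^3$}\label{examples}

\subsection{Three pretzel links}
Consider the pretzel links
\[
L_1=P(3,-2),\qquad L_2=P(3,-4),\qquad L_3=P(3,4,-2),
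\]
with their columns arranged around an axis $K$. Consecutive columns are separated by a disk with boundary $K$ that meets $L_d$ twice. In the exterior $Z_d$ of $K\sqcup L_d$ these disks become pants, which cut $Z_d$ into the exteriors of the columns.

\begin{lem}\label{hyp}
Each $Z_d$ is hyperbolic.
\end{lem}

\begin{proof}
The exterior $W$ of a column with $n\geq2$ crossings is a genus two handlebody, and the meridians $\omega,\omega'$ of the two strings form a basis of $\pi_1(W)$. Attaching a 2-handle along the longitude $J$ of $K$ gives the exterior of a $(2,\pm n)$ torus link, whose group is torsion free and not free. So in $\pi_1(W)$ the circle $J$ is not trivial, primitive or a proper power. Thus none of $J,\omega,\omega'$ is trivial or a proper power in $W$, and no two of them are freely homotopic, whatever their orientations. In particular the pants are incompressible and $Z_d$ is irreducible.

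Let $F\subset Z_d$ be an incompressible torus meeting the pants minimally. It does meet them, and it is cut into annuli. Both boundary circles of such an annulus in $W$ are parallel to the same one of $J,\omega,\omega'$. As that circle is not a proper power, the annulus is parallel into $\partial W$, and by minimality it is parallel to a component of $W\cap\partial Z_d$. Hence $F$ is boundary parallel.

If $Z_d$ were Seifert fibered, the pants would be horizontal. Each $W$ would then be the product of a pair of pants and an interval, making $J$ primitive. So $Z_d$ is hyperbolic by (Q5).
\end{proof}

\begin{lem}\label{surgery}
Each $L_d$ has surgeries which give $\mS^3$ and whose slopes all have arbitrarily large distance from the meridians.
\end{lem}

\begin{proof}
The knots $L_1$ and $L_2$ are $(2,\pm1)$ torus knots, hence trivial, and we take the slopes $1/p$.

The link $L_3$ is the union of a $(2,3)$ torus knot $L$ and the core $L'$ of a complementary solid torus which links it three times; see for instance \cite[\S4]{volz}. Its exterior is therefore Seifert fibered over an annulus with one exceptional fiber, and the fiber slope on $L'$ is not the meridian. The slopes on $L'$ at distance one from the fiber have unbounded distance from the meridian, and filling along any of them gives a solid torus $U$. Choose such a slope which is nonintegral. Filling $U$ along the meridian of $L$ gives a nonintegral surgery on the trivial knot $L'$, which is not $\mS^1\times\mS^2$. So the meridians of $U$ and $L$ differ. The longitudes of $U$ thus have unbounded distance from the meridian of $L$, and filling along any of them gives $\mS^3$.
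\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (3)]
Fix $d\in\{1,2,3\}$ and perform the surgeries of Lemma~\ref{surgery} on $L_d$, with large distances. By Lemma~\ref{hyp} and (Q5), the axis becomes a hyperbolic knot $K\subset\mS^3$. Infinitely many distinct knots arise, because their complements contain arbitrarily short geodesics.

Let $G$ be the exterior of the column with three crossings, and let $V$ be the filling solid torus of the component which passes through that column. Then $G\cup V$ has the form \eqref{form} and lies between two Seifert tori, so $K$ has genus one. The torus induced by $V$ along one of them splits $G\cup V$ into a simple region and a region $R$ with a matching spanning annulus $A$, where $R|A\cong G$. As $G$ is not a product, $R$ is nontrivial by (Q1). So $G\cup V$ is an exchange region.

The rest of $X_K$ consists of the following regions. A column with two crossings gives a trivial region, which we absorb into a neighbor. A column with four crossings gives a nontrivial region $W$, since the $(2,4)$ torus link has nonabelian group. For $d=3$, the filling solid torus of $L'$, together with a neighborhood of the pants that meets it, gives one more simple region. In total there are $d+1$ nontrivial regions, so their tori form a simplicial collection $\mT$ with $d+1$ components.

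The simple regions are minimal by Lemma~\ref{simple}(2). Each of $R$ and $W$ is compressed by the disk which separates the two strings of its column. This disk misses a nonseparating circle in each torus of the region, and neither circle is a proper power in the region. By Lemma~\ref{compress}(1), $R$ and $W$ are minimal too. Thus $\mT$ is maximal, and by Proposition~\ref{structure} the complex $MS(K)$ is the union of two $d$-simplices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bz} G.~Burde and H.~Zieschang, \emph{Knots}, 2nd ed., de Gruyter Stud. Math. 5, de Gruyter, 2003.

\bibitem{cgls} M.~Culler, C.~McA.~Gordon, J.~Luecke and P.~B.~Shalen, \emph{Dehn surgery on knots}, Ann. of Math. (2) \textbf{125} (1987), 237--300.

\bibitem{egmr} M.~Eudave-Mu\~noz, A.~Guzm\'an-Trist\'an, F.~Manjarrez-Guti\'errez and E.~Ram\'{\i}rez-Losada, \emph{Circular decompositions for hyperbolic genus one knots}, arXiv:2611.23668.

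\bibitem{fenley} S.~R.~Fenley, \emph{Quasi-Fuchsian Seifert surfaces}, Math. Z. \textbf{228} (1998), 221--227.

\bibitem{jaco} W.~Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

\bibitem{kakimizu} O.~Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem{lackenby} M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{moser} L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem{ps} P.~Przytycki and J.~Schultens, \emph{Contractibility of the Kakimizu complex and symmetric Seifert surfaces}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1489--1508.

\bibitem{volz} K.~Reif Volz, \emph{Hyperbolicity of arborescent tangles and arborescent links}, Topology Appl. \textbf{156} (2009); arXiv:0801.4704.

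\bibitem{sakuma} M.~Sakuma, \emph{Minimal genus Seifert surfaces for special arborescent links}, Osaka J. Math. \textbf{31} (1994), 861--905.

\bibitem{ss} M.~Sakuma and K.~J.~Shackleton, \emph{On the distance between two Seifert surfaces of a knot}, Osaka J. Math. \textbf{46} (2009), 203--221.

\bibitem{st} M.~Scharlemann and A.~Thompson, \emph{Finding disjoint Seifert surfaces}, Bull. London Math. Soc. \textbf{20} (1988), 61--64.

\bibitem{thurston} W.~P.~Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381; and \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, \S5.8.

\bibitem{tsutsumi} Y.~Tsutsumi, \emph{Universal bounds for genus one Seifert surfaces for hyperbolic knots and surgeries with non-trivial JSJT-decompositions}, Interdiscip. Inform. Sci. \textbf{9} (2003), 53--60.

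\bibitem{v19} L.~G.~Valdez-S\'anchez, \emph{Seifert surfaces for genus one hyperbolic knots in the 3-sphere}, Algebr. Geom. Topol. \textbf{19} (2019), 2151--2231.

\bibitem{v25} L.~G.~Valdez-S\'anchez, \emph{The Kakimizu complex for genus one hyperbolic knots in the 3-sphere}, Algebr. Geom. Topol. \textbf{25} (2025), 1667--1730; arXiv:2311.09421.

\bibitem{wald} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem{wu} Y.-Q.~Wu, \emph{Immersed surfaces and Seifert fibered surgery on Montesinos knots}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1779--1793.

\end{thebibliography}

\end{document}
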